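\documentclass[11pt, a4paper]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\KPP}{\mathsf{KP}^{\mathcal{P}}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Diag}{\mathsf{Diag}}
\newcommand{\tl}{\vartriangleleft}

\begin{document}
\title{End extending models of set theory by\\ omitting a single type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McKenzie and Enayat used power admissible covers to prove that if $S$ is a recursively enumerable extension of $\KPP$, then every countable model of $S$ has a topless rank extension that satisfies $S$. We give a short proof that needs neither admissible covers nor the Barwise Compactness Theorem, and that treats well-founded and ill-founded models together. The extension is obtained by omitting one type in a first-order theory. The same argument proves their general theorem on powerset-preserving end extensions, and shows that the extension in that theorem can always be taken to be topless.
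\end{abstract}

\section{Introduction}

Keisler and Morley \cite{km68} showed that every countable model of $\mathsf{ZF}$ has a proper elementary end extension. The familiar proof \cite[Theorem 2.2.18]{ck90} omits types over the elementary diagram, and depends on the full scheme of collection. For weaker set theories, the usual tool has been infinitary logic. Friedman \cite[Theorem 2.3]{fri73} showed in this way that countable transitive models of $\KPP$, the powerset version of Kripke-Platek set theory $\KP$, have rank extensions with no least new ordinal. Ill-founded models were brought within reach by the \emph{admissible covers} of Barwise \cite[Appendix]{bar75}, and Ressayre \cite{res87} reduced the amount of foundation that these require. Further applications of covers to end extensions appear in \cite[Theorem 4.19]{wil18} and \cite{mck24}.

McKenzie and Enayat \cite[Theorem 5.7]{me21} extended Friedman's theorem to all countable models: \emph{if $S$ is recursively enumerable and $S \vdash \KPP$, then every countable model of $S$ has a topless rank extension that satisfies $S$.} Their proof interprets a set theory with urelements in the given model, shows that the well-founded part of the interpretation is a power admissible cover, and applies Barwise compactness. This produces a powerset-preserving end extension \cite[Theorem 5.3]{me21}, which need not be topless. Toplessness is then obtained by a division into three cases, one of which uses Friedman's theorem and another a self-embedding theorem of Gorbow \cite{gor20}.

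Here we replace this route by two short steps. In Section \ref{sec:theory} we isolate a set $T$ of first-order sentences, true in the given model $\M$, that is closed under a collection rule and so can stand in for the elementary diagram. In Section \ref{sec:ext} we add constants $c_0, c_1, \ldots$ for transitive sets containing all of $M$, and omit the type
\[
\text{``$x$ is a subset of every $c_i$, but $x$ is not in $M$''.}
\]
Omitting this one type makes the extension an end extension, powerset-preserving and topless. The outcome is Theorem \ref{th:main}, which is \cite[Theorem 5.3]{me21} with toplessness added to its conclusion. The theorem on rank extensions follows (Theorem \ref{th:rank}) because $\KPP$ proves $\Sigma_1^\Pow$-\textsf{Foundation}, a result of \cite{me21} that we prove in one paragraph in Section \ref{sec:foundation}. No result of \cite{me21} is assumed. The only model theory used is first-order compactness and the Omitting Types Theorem.

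Several of the ideas are inherited. The derivations in Section \ref{sec:theory} are a variant of the $\omega$-logic of Henkin and Orey. Using foundation to show that a least bound is a standard ordinal (Lemma \ref{lem:rule}) is the idea behind the truncation arguments of Barwise and Ressayre, and of \cite[Theorem 4.8]{me21}; it is the one part of the cover construction that we retain. The omitting types argument descends from Keisler and Morley, and Hutchinson \cite{hut76} controlled the existence of a least new ordinal in elementary extensions. In arithmetic, Quinsey \cite{qui80} builds end extensions by using collection to piece formal proofs together. The simplification offered here lies in working with the theory $T$ directly, and in the choice of type.

\section{Background}

Our notation is that of \cite{me21}. The language of set theory is $\Lang$. The structures $\M$ and $\N$ have domains $M$ and $N$, and $a^*$ is the set of members of $a$ in the structure under discussion. An $\Lang$-formula is $\Delta_0^\Pow$ if its quantifiers all have the form $\mathcal{Q}x \in y$ or $\mathcal{Q}x \subseteq y$. Prefixing existential or universal quantifiers gives the classes $\Sigma_1^\Pow$ and $\Pi_1^\Pow$. The scheme of $\Gamma$-\textsf{Foundation} says that every nonempty class defined by a $\Gamma$-formula with parameters has an $\in$-minimal element. We work with three theories:
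\begin{itemize}
\item $\KP$ consists of \textsf{Extensionality}, \textsf{Pair}, \textsf{Union}, $\Delta_0$-\textsf{Separation}, $\Delta_0$-\textsf{Collection} and $\Pi_1$-\textsf{Foundation}.
\item $\B$ is $\KP + \textsf{Powerset} + \Delta_0^\Pow\text{-}\textsf{Collection} + \Sigma_1^\Pow\text{-}\textsf{Foundation}$.
\item $\KPP$ is $\KP + \textsf{Powerset} + \textsf{Infinity} + \Delta_0^\Pow\text{-}\textsf{Collection} + \Pi_1^\Pow\text{-}\textsf{Foundation}$.
\end{itemize}

Let $\M$ be a substructure of $\N$.
\begin{itemize}
\item $\N$ is a \emph{powerset-preserving end extension} of $\M$ if $M$ contains everything that is, in $\N$, a member or a subset of an element of $M$.
\item Such an extension is a \emph{rank extension} if $M$ also contains every $x \in N$ such that $\N \models \rho(x) \leq \rho(y)$ for some $y \in M$, where $\rho$ is the rank function.
\item Such an extension is \emph{topless} if $M \neq N$, and every $e \in N$ with $e^* \subseteq M$ lies in $M$.
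\end{itemize}

The following routine facts hold in both $\B$ and $\KPP$ (compare \cite[I.4 and I.6]{bar75}).
\begin{itemize}
\item Every set belongs to a transitive set.
\item $\Delta_0^\Pow$-\textsf{Separation} holds, since all quantifiers can be bounded by $\Pow(t)$ for a transitive set $t$ containing the parameters.
\item Up to equivalence, the $\Sigma_1^\Pow$-formulae are closed under $\land$, $\lor$, $\exists$, $\forall x \in y$ and $\forall x \subseteq y$.
\item If $\phi$ is $\Sigma_1^\Pow$ and $(\forall x \in a) \exists y\, \phi(x,y)$, then there is a set $C$ such that $(\forall x \in a)(\exists y \in C) \phi(x,y)$ and $(\forall y \in C)(\exists x \in a)\phi(x,y)$. We refer to this simply as \textsf{Collection}. By \textsf{Powerset}, it also applies with $x \subseteq a$ in place of $x \in a$.
\end{itemize}

An ordinal $\alpha$ of $\M \models \KP$ is \emph{standard} if $\alpha^*$ is really well-ordered by the membership relation of $\M$. The standard ordinals form an initial segment that is closed under successor, and the standard natural numbers of $\M$ are identified with the real ones. An ordinal whose predecessors are all standard is itself standard, so there is never a least nonstandard ordinal.

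We quote two general theorems. The first is \cite[Theorem 6.26]{mat01}, and is needed only to apply Theorem \ref{th:main} to $\KPP$. The second is \cite[Theorem 2.2.9]{ck90}.

\begin{theorem}[$\Sigma_1^\Pow$-Recursion] \label{th:rec}
In $\KPP$, if $G$ is a total function with a $\Sigma_1^\Pow$ graph, then the recursion $F(\alpha) = G(F \upharpoonright \alpha)$ defines a function on all ordinals with a $\Sigma_1^\Pow$ graph.
\end{theorem}

In particular, in $\KPP$ the function $\alpha \mapsto V_\alpha = \{x \mid \rho(x) < \alpha\}$ is total. Its graph is $\Sigma_1^\Pow$, and therefore also $\Pi_1^\Pow$.

\begin{theorem}[Omitting Types] \label{th:ott}
Let $U$ be a consistent theory in a countable first-order language, and let $p(x)$ be a set of formulae. Suppose that $U \vdash \neg \exists x\, \psi(x)$ whenever $\psi(x)$ is a formula such that $U \vdash \forall x(\psi(x) \to \pi(x))$ for all $\pi \in p$. Then $U$ has a countable model in which no element satisfies every formula in $p$.
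\end{theorem}

\section{Foundation for $\Sigma_1^\Pow$-formulae} \label{sec:foundation}

This section shows that $\KPP$ extends $\B$. The result was proved with the axiom of choice by Rathjen \cite{rat20}, and without it in \cite[Section 3]{me21}. We use the idea of the latter proof, which comes from \cite{flw16}, but bypass its scheme of dependent choices.

\begin{lemma} \label{lem:foundation}
$\KPP \vdash \Sigma_1^\Pow\text{-}\mathsf{Foundation}$.
\end{lemma}

\begin{proof}
Work in $\KPP$. Suppose that $\theta$ is $\Delta_0^\Pow$, possibly with parameters, and that $\{x \mid \exists y\, \theta(x,y)\}$ is nonempty with no $\in$-minimal element. For each set $t$, form the set $C(t) = \{x \in t \mid (\exists y \in t) \theta(x,y)\}$. By \textsf{Collection}, there is an ordinal $\xi$ such that every element of $C(t)$ has a member in $C(V_\xi)$. This condition on $t$ and $\xi$ is both $\Sigma_1^\Pow$ and $\Pi_1^\Pow$. So there is a least such $\xi$, and setting $G(t) = V_\xi$ for this $\xi$ defines a total function with a $\Sigma_1^\Pow$ graph. Choose $t_0$ with $C(t_0) \neq \emptyset$, and use Theorem \ref{th:rec} to obtain $\langle t_n \mid n \in \omega \rangle$ with $t_{n+1} = G(t_n)$. Then $\bigcup_{n \in \omega} C(t_n)$ is a nonempty set with no $\in$-minimal element, which is impossible.
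\end{proof}

\section{Obtaining the theory $T$ from $\M$} \label{sec:theory}

In this section $S$ is a recursively enumerable $\Lang$-theory and $\M$ is a model of $S + \B$. Let $\theta_0, \theta_1, \ldots$ be a recursive list of the $\Lang$-formulae provable from $S$, with free variables allowed. Let $\Lang_M$ be $\Lang$ together with a constant $\bar a$ for each $a \in M$. Let $\Diag$ be the set of sentences that are true in $\M$ and have one of the forms
\[
\bar a \in \bar b, \qquad \bar a \notin \bar b, \qquad \bar a \text{ is transitive}.
\]

We write $\Lang_M$-formulae as strings over a finite alphabet (the variables being $v, v', v'', \ldots$) augmented by the letters $\bar a = \langle 0, a \rangle$. The real strings are then identified with the sequences of letters in $\M$ that have standard length. The syntactic notions, and the function $i \mapsto \theta_i$, are given their usual $\Sigma_1$ definitions in $\M$. These definitions are correct for strings of standard length and for standard $i$.

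\begin{definition}
The formula $\Step(n, X, \sigma)$ says that $n$ is a natural number, $\sigma$ is a sentence of length at most $n$, and one of the following holds:
\begin{itemize}
\item[(a)] $\sigma$ is in $\Diag$, or $\sigma$ results from some $\theta_i$ with $i \leq n$ by substituting constants for the free variables;
\item[(b)] there is a sentence $\tau$ of length at most $n$ such that $\tau \in X$ and $(\tau \to \sigma) \in X$;
\item[(c)] $\sigma$ has the form $(\forall x \subseteq \bar a)(\exists z \in \bar w) \phi(x,z)$, and for every $b \subseteq a$ there exists $u \in w$ with $\phi(\bar b, \bar u) \in X$.
\end{itemize}
A \textbf{derivation} is a set $D$ of pairs $\langle \alpha, \sigma \rangle$, with $\alpha$ an ordinal, such that for each $\langle \alpha, \sigma \rangle \in D$ there exists $n \leq \alpha$ with $\Step(n, D_\alpha, \sigma)$. Here
\[
D_\alpha = \{ \tau \mid (\exists \beta < \alpha)\, \langle \beta, \tau \rangle \in D \}.
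\]
\end{definition}

These definitions are read inside $\M$. By the closure properties recalled in Section 2, both $\Step$ and ``$D$ is a derivation'' are $\Sigma_1^\Pow$. Since $X$ occurs only positively in $\Step$, \emph{the union of a set of derivations is a derivation}. The requirement $n \leq \alpha$ ensures that only real sentences and real theorems of $S$ occur at standard levels, even if $\M$ has nonstandard natural numbers.

\begin{definition}
$T$ is the set of all $\sigma \in M$ such that $\M \models \sigma \in D_\alpha$ for some derivation $D$ of $\M$ and some \textbf{standard} ordinal $\alpha$.
\end{definition}

The set $T$ is defined externally, and we do not need it to be definable in $\M$. Observe that, for a derivation $D$,
\begin{equation} \label{eq:step}
\text{if $\alpha$ and $n$ are standard and $\M \models \Step(n, D_\alpha, \sigma)$, then $\sigma \in T$,}
\end{equation}
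because $D \cup \{\langle \max(\alpha, n), \sigma \rangle\}$ is again a derivation.

\begin{lemma} \label{lem:sound}
$T$ is a set of $\Lang_M$-sentences that are true in $\M$. It includes $S \cup \Diag$ and is closed under first-order consequence.
\end{lemma}

\begin{proof}
Fix a derivation $D$. We show, by external induction on the standard ordinal $\alpha$, that every member $\sigma$ of $D_\alpha$ is a real sentence that is true in $\M$. There are $n \leq \beta < \alpha$ such that $\Step(n, D_\beta, \sigma)$ holds. As $n$ is standard, clauses (a)--(c) have their real meanings. The sentences in (a) are true because $\M \models S$. In cases (b) and (c), $\sigma$ is true because the members of $D_\beta$ are true.

By (\ref{eq:step}) and clause (a), $T$ includes $\Diag$ and all substitution instances of the $\theta_i$. So it includes $S$ and every logically valid $\Lang_M$-sentence. By (\ref{eq:step}) and clause (b), applied to the union of two derivations, $T$ is closed under modus ponens. Therefore $T$ is closed under first-order consequence.
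\end{proof}

The next lemma is the collection rule. Although $\phi$ may have any complexity, the statement that $\phi(\bar b, \bar u)$ occurs in a derivation is only $\Sigma_1^\Pow$.

\begin{lemma} \label{lem:rule}
Let $\phi(x,z)$ be an $\Lang_M$-formula and let $a \in M$. Suppose that for every $b \in M$ with $\M \models b \subseteq a$ there exists $u \in M$ such that $\phi(\bar b, \bar u) \in T$. Then there exists $w \in M$ such that $T$ contains $(\forall x \subseteq \bar a)(\exists z \in \bar w) \phi(x,z)$.
\end{lemma}

\begin{proof}
Consider the $\Sigma_1^\Pow$ property $\Theta(\alpha)$ given by
\[
\alpha \text{ is an ordinal} \ \land\ (\forall b \subseteq a) \exists u \exists D \big( D \text{ is a derivation} \land \phi(\bar b, \bar u) \in D_\alpha \big).
\]
By hypothesis, each $b \subseteq a$ has witnesses $u$ and $D$ for some standard ordinal, and $D_\alpha$ increases with $\alpha$. This has two consequences. First, $\Theta$ holds of some ordinal: use \textsf{Collection} to gather suitable ordinals for all $b \subseteq a$, and take their supremum. Second, $\Theta$ holds of every nonstandard ordinal, if there are any. By $\Sigma_1^\Pow$-\textsf{Foundation} there is a least $\alpha$ satisfying $\Theta$. Since there is no least nonstandard ordinal, $\alpha$ is standard.

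Now apply \textsf{Collection} to $\Theta(\alpha)$. This gives a set in $\M$ of pairs $\langle u, D \rangle$, each $D$ being a derivation, that contains a witnessing pair for every $b \subseteq a$. Let $w$ be the set of first coordinates, and let $E$ be the union of the second coordinates. Then $E$ is a derivation, and for every $b \subseteq a$ there exists $u \in w$ with $\phi(\bar b, \bar u) \in E_\alpha$. The conclusion follows from clause (c) and (\ref{eq:step}).
\end{proof}

\section{The end extension theorems} \label{sec:ext}

We can now prove the main result.

\begin{theorem} \label{th:main}
Let $S$ be a recursively enumerable $\Lang$-theory and let $\M$ be a countable model of $S + \B$. Then $\M$ has a topless powerset-preserving end extension $\N \models S$. Moreover, there exists $d \in N$ with $M \subseteq d^*$.
\end{theorem}

\begin{proof}
Let $T$ be as in Section \ref{sec:theory}. Write $z \tl y$ for ``$y$ is transitive and $z \in y$'', and $z \tl \vec y$ for the conjunction of the formulae $z \tl y_i$. Note that $z' \in z$ and $z \tl y$ together imply $z' \tl y$. Add new constants $c_0, c_1, \ldots$ to $\Lang_M$, and let
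\begin{align*}
U &= T \cup \{ \bar a \tl c_i \mid a \in M,\ i \in \omega \},\\
p(x) &= \{ x \subseteq c_i \mid i \in \omega \} \cup \{ x \neq \bar a \mid a \in M \}.
\end{align*}

\noindent\textbf{Claim.} \emph{If $\chi(y_0, \ldots, y_k)$ is an $\Lang_M$-formula and $U \vdash \chi(c_0, \ldots, c_k)$, then there exists $u \in M$ such that $T$ contains $\forall \vec y\, (\bar u \tl \vec y \to \chi(\vec y))$.}

\smallskip
A proof of $\chi(\vec c)$ uses only finitely many axioms $\bar a \tl c_i$. Let $u \in M$ be the set of the elements $a$ involved. Since $T$ contains $\bar a \in \bar u$ for each of them, $\chi(\vec c)$ follows from $T \cup \{\bar u \tl c_i \mid i \in \omega\}$. Choose a transitive set $t$ of $\M$ containing $u$, so that $\bar u \tl \bar t$ is in $T$. The $c_i$ do not occur in $T$. So we may replace each $c_i$ with $i > k$ by $\bar t$, and generalise on $c_0, \ldots, c_k$. This proves the Claim.

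\smallskip
The theory $U$ is consistent. Otherwise the Claim would put $\forall y (\bar u \tl y \to y \neq y)$ in $T$ for some $u$, and this sentence is false in $\M$, contrary to Lemma \ref{lem:sound}.

To verify the hypothesis of Theorem \ref{th:ott}, let $\psi(x, y_0, \ldots, y_k)$ be an $\Lang_M$-formula, let $\vec c = c_0, \ldots, c_k$, and suppose that $U$ proves $\forall x(\psi(x, \vec c) \to \pi(x))$ for every $\pi \in p$. In particular, $U$ proves $\forall x(\psi(x, \vec c) \to x \subseteq c_{k+1})$. Let $u$ be given by the Claim for this sentence, and let $a$ be a transitive set of $\M$ containing $u$. Instantiating $y_0, \ldots, y_k$ by $\vec c$ and $y_{k+1}$ by $\bar a$ gives
\begin{equation} \label{eq:bounded}
U \vdash \forall x(\psi(x, \vec c) \to x \subseteq \bar a).
\end{equation}
On the other hand, $U \vdash \neg \psi(\bar b, \vec c)$ for every $b \in M$, since $p$ contains $x \neq \bar b$. Let $\phi(x,z)$ be the formula
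\[
\forall \vec y\, (z \tl \vec y \to \neg \psi(x, \vec y)).
\]
By the Claim, for every $b \in M$ there exists $u_b \in M$ with $\phi(\bar b, \bar u_b) \in T$. So, by Lemma \ref{lem:rule}, $T$ contains $(\forall x \subseteq \bar a)(\exists z \in \bar w)\phi(x,z)$ for some $w \in M$. Since $U$ proves $\bar w \tl \vec c$, it proves $(\forall z \in \bar w)(z \tl \vec c)$. Hence
\begin{equation} \label{eq:none}
U \vdash (\forall x \subseteq \bar a) \neg \psi(x, \vec c).
\end{equation}
Together, (\ref{eq:bounded}) and (\ref{eq:none}) give $U \vdash \neg \exists x\, \psi(x, \vec c)$, as required.

Let $\N$ be a model of $U$ that omits $p$. Then $\N \models S$. By $\Diag$, the map $a \mapsto \bar a^\N$ preserves $\in$ and $\notin$, and it is therefore injective by \textsf{Extensionality} in $\M$. So we may regard $\M$ as a substructure of the $\Lang$-reduct of $\N$. Each $c_i^\N$ is transitive in $\N$ and contains every element of $M$.

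Suppose that $e \in N$ is a member of an element of $M$, or is a subset of an element of $M$, or satisfies $e^* \subseteq M$. In each case $\N \models e \subseteq c_i$ for all $i$, and so $e \in M$ because $p$ is omitted. Finally, let $d = c_0^\N$. Then $M \subseteq d^*$, and $d \notin M$ because no set of $\M$ belongs to itself. Thus the $\Lang$-reduct of $\N$ is a topless powerset-preserving end extension of $\M$.
\end{proof}

The next result is \cite[Theorem 5.7]{me21}, and it includes Friedman's theorem. The passage from powerset-preserving extensions to rank extensions is the usual one (see \cite{gor20}).

\begin{theorem}[McKenzie--Enayat] \label{th:rank}
Let $S$ be a recursively enumerable $\Lang$-theory with $S \vdash \KPP$. Then every countable model $\M$ of $S$ has a topless rank extension $\N \models S$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:foundation}, $\M \models \B$. Let $\N$ be given by Theorem \ref{th:main}. A quantifier bounded by $\in$ or $\subseteq$ and an element of $M$ has the same range in both models. So $\Delta_0^\Pow$-formulae are absolute, and $\Sigma_1^\Pow$-formulae persist from $\M$ to $\N$. Hence $V_\alpha^\M = V_\alpha^\N$ for every ordinal $\alpha$ of $\M$. Given $y \in M$, choose $\alpha \in M$ with $\M \models y \in V_\alpha$. If $\N \models \rho(x) \leq \rho(y)$, then $x$ is a member of $V_\alpha^\N = V_\alpha^\M$, and so $x \in M$.
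\end{proof}

In this extension $\rho(d)$ is a new ordinal. There is no least new ordinal, since such an ordinal $\gamma$ would satisfy $\gamma^* \subseteq M$.

The other topless extension theorem of McKenzie and Enayat \cite[Theorem 5.9]{me21} is a special case of Theorem \ref{th:main}.\footnote{Recursive enumerability of $S$ is not written in the statement of \cite[Theorem 5.9]{me21}, but the proof there uses it, through Theorems 5.3 and 5.4 of that paper.} It concerns Mathias's theory $\mathsf{MOST}$ \cite{mat01}, whose axioms include \textsf{Extensionality}, \textsf{Pair}, \textsf{Union}, \textsf{Powerset}, $\Sigma_1$-\textsf{Separation}, foundation for sets, and the assertion that every set lies in a transitive set.

\begin{corollary}
Let $S$ be a recursively enumerable $\Lang$-theory that proves $\mathsf{MOST} + \Pi_1\text{-}\mathsf{Collection} + \Sigma_1^\Pow\text{-}\mathsf{Foundation}$. Then every countable model of $S$ has a topless powerset-preserving end extension that satisfies $S$.
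\end{corollary}

\begin{proof}
It suffices to check that $S \vdash \B$. The theory $\mathsf{MOST} + \Pi_1\text{-}\mathsf{Collection}$ proves $\Delta_0^\Pow$-\textsf{Collection} \cite[Corollary 6.15]{mat01}. It proves $\Pi_1$-\textsf{Foundation} because, by $\Sigma_1$-\textsf{Separation}, the intersection of a $\Pi_1$ class with a transitive set is a set. The remaining axioms of $\B$ are immediate.
\end{proof}

\end{document}
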